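\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\rg}{\textnormal{rg}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title[Ultragraphs, quivers and relations]{Ultragraph $C^*$-algebras
and their quivers via the defining relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05}
\keywords{Ultragraphs, topological quivers, gauge-invariant ideals,
$K$-theory}

\begin{abstract}
We give a short proof of the theorem of Katsura, Muhly, Sims and
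Tomforde that realizes an ultragraph $C^*$-algebra as the
$C^*$-algebra of an explicit topological quiver. We also derive their
descriptions of its $K$-theory and ideals directly from the defining
relations, using no uniqueness theorem and no structure theory of
graph, quiver or Cuntz-Pimsner algebras.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the theorem of
Katsura, Muhly, Sims and Tomforde that the $C^*$-algebra of an
ultragraph $\G$ is the $C^*$-algebra of an explicit topological quiver
$\cQ(\G)$ \cite[Theorem~5.2]{KMST}, together with the three structure
theorems for which that quiver was built. These compute the
$K$-groups, classify the gauge-invariant ideals, and show that
Condition~(K) holds exactly when there are no other ideals
\cite[Theorems~5.4 and~6.12, Proposition~7.3]{KMST}. We prove all four
statements for arbitrary ultragraphs.

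Ultragraph algebras were introduced by Tomforde \cite{Tom} as a common
generalization of graph algebras \cite{FLR} and Exel-Laca algebras
\cite{EL}. The vertex space of $\cQ(\G)$ is the spectrum of a
commutative algebra $\A_\G$. In \cite{KMST} the representations of
$\A_\G$ are analyzed through a second presentation of Exel-Laca type,
and its spectrum through an inverse system of compactifications. The
structure theorems are then imported from general theory. The list of
ideals comes from \cite[Theorem~8.22]{MT}, which rests on relative
quiver algebras and a gauge-invariant uniqueness theorem. The other
two come from \cite[Corollary~6.10]{Kat} and
\cite[Theorem~7.6]{Kat2}.

Later work has placed these results in other settings. Carlsen, Ortega
and Pardo \cite{COP} use Stone duality to attach topological graphs to
Boolean dynamical systems. Carlsen and Kang treat gauge-invariant
ideals \cite{CK1} and Condition~(K) \cite{CK2} for such systems by
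applying uniqueness theorems to quotient systems, following the
pattern of \cite{BHRS}. Larki \cite{La} proves uniqueness theorems for
quotients of ultragraph algebras, and \cite{KMST2} realizes $C^*(\G)$
as a full corner of a graph algebra. Simplified treatments of
gauge-invariant uniqueness for general relative Cuntz-Pimsner algebras
appear in \cite{Kak, Fr}.

We make two simplifications. First, we read off the characters of
$\A_\G$, and their topology, from their values on the generators. This
removes the second presentation and the inverse system. What remains
of the isomorphism theorem is the comparison of universal properties
indicated in \cite{KMST}, which we write out.

Second, we replace the imported structure theory by induction on the
length of words. For a finite set $F$ of edges, put
$q=1-\sum_{e\in F}s_es_e^*$. A polynomial $x$ of degree zero that
involves only edges from $F$ splits as
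\[
x=qxq+\sum_{e,f\in F}s_e(s_e^*xs_f)s_f^*,
\]
and the coefficients $s_e^*xs_f$ are shorter than $x$ unless
$x\in\A_\G$. Every piece stays in any ideal containing $x$. The
generators of a gauge-invariant ideal can therefore be found without
describing the quotient and without a uniqueness theorem. Under
Condition~(K), the same recursion shows that averaging over the gauge
action preserves every ideal. These arguments use only elementary
$C^*$-algebra theory. For the $K$-groups we also use Takai duality and
the Pimsner-Voiculescu sequence.

Several ingredients are borrowed. Limits of the columns of a
$\{0,1\}$-matrix appear in \cite{EL}, and boundary paths are familiar
from groupoid models such as \cite{MM}. Generators for ideals of
Leavitt path algebras have been found by direct computation in
\cite{AMP, ABCR}, and for ultragraphs in \cite{DGN}; these are the
closest relatives of Proposition~\ref{prop:generate}. Our $K$-theory
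computation adapts the method used for graphs in \cite{PR, ES}. The
isometries of Lemma~\ref{lem:isometry}, and their use in approximating
the gauge average, go back to Cuntz \cite{Cu}.

Section~\ref{sec:A} treats $\A_\G$, and Section~\ref{sec:quiver}
proves the isomorphism theorem. Section~\ref{sec:split} sets up the
two tools needed afterwards. Sections~\ref{sec:K},
\ref{sec:ideals} and~\ref{sec:condK} prove the three structure
theorems and can be read independently of one another. Ideals of
$C^*$-algebras are always closed and two-sided.

\section{The commutative $C^*$-algebra $\A_\G$ and its spectrum}
\label{sec:A}

\begin{definition}
An \emph{ultragraph} $\G=(G^0,\G^1,r,s)$ has countable sets $G^0$ of
vertices and $\G^1$ of edges. Each edge $e$ has a source $s(e)\in G^0$
and a nonempty range $r(e)\subset G^0$. Let $\G^0$ be the collection
of sets obtained from $\emptyset$, the singletons and the ranges by
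finitely many unions, intersections and differences. A
\emph{representation} of $\G^0$ is a family of projections $p_A$ in a
$C^*$-algebra with $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and
$p_{A\cup B}=p_A+p_B-p_{A\cap B}$. We write $p_v=p_{\{v\}}$.
\end{definition}

Fix $\G$, and let $\A=\A_\G\subset\ell^\infty(G^0)$ be the
$C^*$-algebra generated by the functions $\delta_v=\chi_{\{v\}}$ and
$\chi_{r(e)}$. Recall that if $(C_i)$ is a directed family of
$C^*$-subalgebras with dense union in $C$, then every ideal $I$ of $C$
satisfies
\begin{equation}\label{eq:limit}
\textstyle I=\overline{\bigcup_i(I\cap C_i)},
\end{equation}
because the maps $C_i/(I\cap C_i)\to C/I$ are isometric.

\begin{lemma}\label{lem:A}
The formula $p_A=\pi(\chi_A)$ is a bijection between
$*$-homomorphisms $\pi$ on $\A$ and representations of $\G^0$. Each
ideal of $\A$ is the closed span of the $\chi_A$, $A\in\G^0$, that it
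contains.
\end{lemma}

\begin{proof}
Any finitely many members of $\G^0$ are unions of sets from one finite
disjoint family in $\G^0$. The characteristic functions of such a
family span a finite-dimensional $C^*$-algebra, and these algebras are
directed with dense union in $\A$. A representation defines compatible
contractive $*$-homomorphisms on them, which gives the first claim.
The second follows from \eqref{eq:limit}.
\end{proof}

\begin{definition}
For $\omega\in\{0,1\}^{\G^1}$ and finite $F\subset\G^1$, put
\[
r(\omega|_F)=\{v\in G^0:\chi_{r(e)}(v)=\omega_e\text{ for all }e\in F\}.
\]
Let $\Delta_\infty$ be the set of nonzero $\omega$ for which every
$r(\omega|_F)$ is infinite, and let
$\Omega_\G=G^0\sqcup\Delta_\infty$. A subset of $\Omega_\G$ is open
if, with each of its points $\omega\in\Delta_\infty$, it contains a
set
\[
N(\omega,F,K)=\big(r(\omega|_F)\setminus K\big)\sqcup
\{\omega'\in\Delta_\infty:\omega'|_F=\omega|_F\},
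\]
where $F\subset\G^1$ and $K\subset G^0$ are finite.
\end{definition}

Letting $F$ run through the initial segments of a listing of $\G^1$
shows that this is the space of \cite[Section~4]{KMST}.

\begin{proposition}\label{prop:spectrum}
The spectrum of $\A$ is homeomorphic to $\Omega_\G$. A vertex $v$
corresponds to evaluation at $v$, and $\omega\in\Delta_\infty$ to the
character that kills every $\delta_v$ and sends $\chi_{r(e)}$ to
$\omega_e$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be a character. If $\varepsilon(\delta_v)=1$ for
some $v$, then $a\delta_v=a(v)\delta_v$ gives $\varepsilon(a)=a(v)$.
Otherwise $\varepsilon$ is determined by the numbers
$\omega_e=\varepsilon(\chi_{r(e)})$, and $\omega\ne0$. Whenever
$\omega|_F\neq0$, the function $\chi_{r(\omega|_F)}$ lies in $\A$ and
$\varepsilon$ sends it to $1$. Thus $r(\omega|_F)$ is infinite for
large $F$, hence for all $F$, and $\omega\in\Delta_\infty$.

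Conversely, given $\omega\in\Delta_\infty$, pick a vertex in
$r(\omega|_F)\setminus K$ for each pair $(F,K)$. The resulting net of
evaluations converges to the prescribed value on each generator, so it
converges on $\A$ to the required character.

The Gelfand topology is that of pointwise convergence on the
generators, where characters take only the values $0$ and $1$. The
condition $\varepsilon(\delta_v)=1$ defines $\{v\}$. Agreement with
$\omega$ on the $\chi_{r(e)}$ with $e\in F$ and the $\delta_v$ with
$v\in K$ defines $N(\omega,F,K)$. So the topologies coincide.
\end{proof}

In particular $\Omega_\G$ is second countable, locally compact and
Hausdorff. We identify $\A$ with $C_0(\Omega_\G)$. For $A\in\G^0$, the
projection $\chi_A$ becomes the characteristic function of a compact
open set meeting $G^0$ in $A$. Since $G^0$ is dense, this set is the
closure $\overline A$.

\section{$C^*$-algebras of ultragraphs and topological quivers}
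\label{sec:quiver}

Let $G^0_\rg$ be the set of \emph{regular} vertices, those $v$ for
which $s^{-1}(v)$ is finite and nonempty.

\begin{definition}
A \emph{Cuntz-Krieger $\G$-family} consists of a representation
$\{p_A\}$ of $\G^0$ and partial isometries $\{s_e\}_{e\in\G^1}$ with
orthogonal ranges, such that $s_e^*s_e=p_{r(e)}$ and
$s_es_e^*\le p_{s(e)}$ for each $e$, and
$p_v=\sum_{s(e)=v}s_es_e^*$ for each regular $v$. The universal such
family generates $C^*(\G)$. The \emph{gauge action} of $\T$ is given
by $\gamma_z(p_A)=p_A$ and $\gamma_z(s_e)=zs_e$.
\end{definition}

By Lemma~\ref{lem:A} and the identity $a\delta_v=a(v)\delta_v$, such a
family is the same thing as a $*$-homomorphism $\pi$ on $\A$ together
with elements $s_e$ satisfying
\begin{gather}
s_e^*s_f=\delta_{e,f}\,\pi(\chi_{r(e)}),\qquad
\pi(a)s_e=a(s(e))\,s_e\quad(a\in\A),\label{eq:T}\\
\pi(\delta_v)=\sum_{s(e)=v}s_es_e^*\quad(v\in G^0_\rg).\label{eq:CK}
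\end{gather}

\begin{definition}
The quiver $\cQ(\G)$ has vertex space $\Omega_\G$ and edge space
$E(\G)^1=\bigsqcup_{e\in\G^1}\{e\}\times\overline{r(e)}$. Its source
map is $(e,y)\mapsto s(e)$. Its range map is the local homeomorphism
$(e,y)\mapsto y$, whose fibers carry counting measure.
\end{definition}

We spell out the definition of $C^*(\cQ(\G))$ from
\cite[Sections~2 and~3]{MT}. Let $\chi_e$ be the characteristic
function of $\{e\}\times\overline{r(e)}$. Each element of
$C_c(E(\G)^1)$ is uniquely a finite sum $\sum_e\chi_e\cdot a_e$ with
$a_e\in\chi_{r(e)}\A=C(\overline{r(e)})$. The correspondence $X$ of
the quiver is the completion of this right $\A$-module, with inner
product and left action determined by
\begin{equation}\label{eq:X}
\langle\chi_e,\chi_f\rangle=\delta_{e,f}\,\chi_{r(e)},\qquad
\phi(a)\chi_e=a(s(e))\,\chi_e.
\end{equation}
Put $J_X=\phi^{-1}(\cK(X))\cap(\ker\phi)^\perp$. A
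\emph{$\cQ(\G)$-pair} consists of a linear map $\psi$ on $X$ and a
$*$-homomorphism $\pi$ on $\A$, with values in one $C^*$-algebra, such
that
\[
\psi(\xi)^*\psi(\eta)=\pi(\langle\xi,\eta\rangle),\qquad
\pi(a)\psi(\xi)=\psi(\phi(a)\xi),
\]
and $\pi=\pi^{(1)}\circ\phi$ on $J_X$. Here $\pi^{(1)}$ is the
$*$-homomorphism on $\cK(X)$ sending the rank-one operator
$\Theta_{\xi,\eta}$ to $\psi(\xi)\psi(\eta)^*$. The first identity
implies $\psi(\xi\cdot a)=\psi(\xi)\pi(a)$. The universal pair
$(\psi_\cQ,\pi_\cQ)$ generates $C^*(\cQ(\G))$, whose gauge action
fixes $\pi_\cQ(a)$ and multiplies $\psi_\cQ(\xi)$ by $z$.

\begin{lemma}\label{lem:JX}
We have $J_X=c_0(G^0_\rg)$, and
$\phi(\delta_v)=\sum_{s(e)=v}\Theta_{\chi_e,\chi_e}$ for
$v\in G^0_\rg$.
\end{lemma}

\begin{proof}
The two operators agree on each $\chi_f$. Elements of $\ker\phi$
vanish at regular vertices, so $c_0(G^0_\rg)\subset J_X$.

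Let $a\in J_X$. If $v$ emits no edges, then $\delta_v\in\ker\phi$, so
$a(v)=0$. For $S\in\cK(X)$ the function $e\mapsto\|S\chi_e\|$ is in
$c_0(\G^1)$, since it is finitely supported when $S=\Theta_{\xi,\eta}$
with $\eta\in C_c(E(\G)^1)$. Thus $e\mapsto|a(s(e))|$ is in
$c_0(\G^1)$. It follows that $\{v\in G^0:|a(v)|\ge\epsilon\}$ is a
finite set of regular vertices for each $\epsilon>0$.
\end{proof}

\begin{theorem}\label{thm:iso}
There is a gauge-equivariant isomorphism $C^*(\G)\to C^*(\cQ(\G))$
sending $p_A$ to $\pi_\cQ(\chi_A)$ and $s_e$ to $\psi_\cQ(\chi_e)$ for
all $A\in\G^0$ and $e\in\G^1$.
\end{theorem}

\begin{proof}
If $(\psi,\pi)$ is a $\cQ(\G)$-pair, then $\pi$ and the elements
$\psi(\chi_e)$ satisfy \eqref{eq:T} by \eqref{eq:X}, and \eqref{eq:CK}
by Lemma~\ref{lem:JX}.

Conversely, given $\pi$ and $\{s_e\}$ satisfying these relations, put
$\psi(\sum\chi_e\cdot a_e)=\sum s_e\pi(a_e)$. For
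$\xi=\sum\chi_e\cdot a_e$ and $\eta=\sum\chi_e\cdot b_e$,
\eqref{eq:T} gives
\begin{align*}
\psi(\xi)^*\psi(\eta)&=\textstyle\sum_e\pi(a_e^*b_e)
=\pi(\langle\xi,\eta\rangle),\\
\pi(a)\psi(\xi)&=\textstyle\sum_ea(s(e))s_e\pi(a_e)=\psi(\phi(a)\xi).
\end{align*}
So $\psi$ is contractive and extends to $X$. By \eqref{eq:CK} and
Lemma~\ref{lem:JX}, $\pi$ and $\pi^{(1)}\circ\phi$ agree on the
$\delta_v$ with $v$ regular, hence on $J_X$.

The two constructions are mutually inverse, so the universal
properties give mutually inverse homomorphisms. They are equivariant
on generators.
\end{proof}

\section{Boundary paths and a splitting formula}\label{sec:split}

A finite or infinite word $e_1e_2\cdots$ in the edges is a \emph{path}
if $s(e_{i+1})\in r(e_i)$ for each $i$. A \emph{boundary path} is
either an infinite path or an expression $e_1\cdots e_ny$, where
$n\ge0$, $e_1\cdots e_n$ is a path, $y\in\Omega_\G\setminus G^0_\rg$,
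and $y\in\overline{r(e_n)}$ if $n\geq1$. The source $s(\xi)$ of a
boundary path $\xi$ is $s(e_1)$, or $y$ if $n=0$. Call a set $W$ of
boundary paths \emph{invariant} if $e\xi\in W\Leftrightarrow\xi\in W$
for every boundary path $e\xi$.

\begin{lemma}\label{lem:rep}
For invariant $W$ there is a representation $\rho_W$ of $C^*(\G)$ on
$\ell^2(W)$, given on the standard basis by
\[
\rho_W(\pi(a))h_\xi=a(s(\xi))h_\xi,\qquad
\rho_W(s_e)h_\xi=
\begin{cases}h_{e\xi}&\text{if }s(\xi)\in\overline{r(e)},\\
0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The map $\xi\mapsto e\xi$ is a bijection from the members of $W$ with
source in $\overline{r(e)}$ onto those beginning with $e$. This gives
\eqref{eq:T}. It also gives \eqref{eq:CK}, because a boundary path
with regular source begins with an edge.
\end{proof}

Every vertex is the source of a boundary path: follow edges until a
nonregular vertex is reached, or forever. Taking $W$ to be all
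boundary paths, we see that $\pi\colon\A\to C^*(\G)$ is injective. We
now omit $\pi$, and we adjoin a unit $1$ to $C^*(\G)$.

For a word $\mu=e_1\cdots e_n$ put $s_\mu=s_{e_1}\cdots s_{e_n}$, with
$s_\emptyset=1$. A \emph{monomial} is an expression $s_\mu as_\nu^*$
with $a\in\A$, possibly zero. Its \emph{degree} is $|\mu|-|\nu|$ and
its \emph{depth} is $\min(|\mu|,|\nu|)$. It is an
\emph{$F$-monomial} if all letters of $\mu$ and $\nu$ lie in
$F\subset\G^1$. When $|\nu|\le|\alpha|$, \eqref{eq:T} gives
\begin{equation}\label{eq:product}
(s_\mu as_\nu^*)(s_\alpha bs_\beta^*)=s_{\mu\alpha'}\,c\,s_\beta^*
\quad\text{for some }c\in\A,
\end{equation}
where $\alpha'$ is $\alpha$ with its first $|\nu|$ letters deleted.
Adjoints handle the case $|\nu|>|\alpha|$. So the monomials span a
dense $*$-subalgebra of $C^*(\G)$.

The contraction $\Phi(x)=\int_\T\gamma_z(x)\,dz$ fixes the monomials
of degree zero and kills the others. For every ideal $J$,
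\begin{equation}\label{eq:faithful}
\Phi(x^*x)\in J\quad\Longrightarrow\quad
\gamma_z(x)\in J\text{ for all }z\in\T,
\end{equation}
since a continuous positive function $\T\to C^*(\G)/J$ with zero
integral is zero.

For finite $F\subset\G^1$, define the projection
\[
q=q_F=1-\sum_{e\in F}s_es_e^*.
\]
By \eqref{eq:T}, $qs_e=0$ for $e\in F$, $qs_e=s_e$ for $e\notin F$,
and $q$ commutes with $\A$. In particular $\A q$ is a $C^*$-algebra,
being a homomorphic image of $\A$.

\begin{lemma}\label{lem:split}
Let $x$ be an $F$-monomial of depth $n$. Then $qxq\in\A q$, and
\begin{equation}\label{eq:split}
\Phi(x)=qxq+\sum_{e,f\in F}s_e\,\Phi(s_e^*xs_f)\,s_f^*.
\end{equation}
For $e,f\in F$, the element $s_e^*xs_f$ is an $F$-monomial of the same
degree as $x$ and of depth $\max(n-1,0)$.
\end{lemma}

\begin{proof}
Write $x=s_\mu as_\nu^*$. If $n\ge1$, then by \eqref{eq:T} passing to
$s_e^*xs_f$ deletes the first letters of $\mu$ and $\nu$ and changes
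$a$. If $\nu=\emptyset$, then $xs_f=a(s(f))s_{\mu f}\chi_{r(f)}$, and
$s_e^*$ deletes the first letter of $\mu f$. The case $\mu=\emptyset$
is symmetric. This proves the last claim.

We have $qxq=0$ unless $\mu=\nu=\emptyset$, in which case $qxq=aq$. So
every term of \eqref{eq:split} vanishes if the degree is nonzero. In
degree zero, either $x\in\A$ or $qx=xq=0$. Then $x$ commutes with $q$,
and \eqref{eq:split} says that $x=qxq+(1-q)x(1-q)$.
\end{proof}

\section{$K$-groups}\label{sec:K}

Let $Z_\G$ be the additive group generated by the $\chi_A$,
$A\in\G^0$. Let $R\cong\bigoplus_{G^0_\rg}\Z$ be the subgroup
generated by the $\delta_v$ with $v$ regular, and define
$T\colon R\to Z_\G$ by $T\delta_v=\sum_{s(e)=v}\chi_{r(e)}$. The
algebras $\A$ and $\A q$ are commutative and AF, as in the proof of
Lemma~\ref{lem:A}. So their $K_1$-groups vanish, and $[p]\mapsto p$
identifies their $K_0$-groups with $Z_\G$ and $Z_\G q$.

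We use the following general facts; see \cite{Bl}, especially
Section~10. $K$-theory is continuous, and the inclusion of a full
corner induces an isomorphism on it. Let $E_{ij}$ be the matrix units
of $\cK=\cK(\ell^2(\Z))$. The regular representation identifies
$D=C^*(\G)\rtimes_\gamma\T$ with the closed span of the
$x\otimes E_{ij}$ with $x$ of degree $j-i$. The dual action is
generated by $\sigma(x\otimes E_{ij})=x\otimes E_{i+1,j+1}$, and Takai
duality gives $D\rtimes_\sigma\Z\cong C^*(\G)\otimes\cK$. If
$K_1(D)=0$, the Pimsner-Voiculescu sequence therefore gives
\begin{equation}\label{eq:PV}
K_0(C^*(\G))\cong\coker(1-\sigma_*),\qquad
K_1(C^*(\G))\cong\ker(1-\sigma_*),
\end{equation}
with $\sigma_*$ acting on $K_0(D)$.

\begin{lemma}\label{lem:KD}
We have $K_1(D)=0$, and the sequence
\[
0\longrightarrow R[t^{\pm1}]\xrightarrow{\,1-tT\,}Z_\G[t^{\pm1}]
\xrightarrow{\ \tau\ }K_0(D)\longrightarrow0
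\]
is exact, where $\tau(t^k\chi_A)=[p_A\otimes E_{kk}]$.
\end{lemma}

\begin{proof}
Fix a finite $F\subset\G^1$ and integers $m\le n$. Let $D^F_{m,n}$ be
the closed span of the elements $s_\mu as_\nu^*\otimes E_{ij}$, where
$s_\mu as_\nu^*$ is an $F$-monomial, $i,j\ge m$, and
$i+|\mu|=j+|\nu|\le n$. Call $i+|\mu|$ the \emph{level}. By
\eqref{eq:product}, a product has the larger of the levels of its
factors. So the $D^F_{m,n}$ are $C^*$-algebras, and they are directed
with dense union in $D$.

Suppose $m<n$. The elements of level greater than $m$ densely span an
ideal $L$ of $D^F_{m,n}$. Its corner at $1-1\otimes E_{mm}$ is
$D^F_{m+1,n}$. This corner is full, since at level $k>m$
\[
s_\mu p_As_\nu^*\otimes E_{ij}
=(s_\mu p_A\otimes E_{ik})(p_A\otimes E_{kk})(p_As_\nu^*\otimes E_{kj}).
\]
The elements of level $m$ are the $a\otimes E_{mm}$, and these are
congruent to $aq\otimes E_{mm}$ modulo $L$. As $q\otimes E_{mm}$
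annihilates $L$, we get $D^F_{m,n}=(\A q\otimes E_{mm})\oplus L$. By
induction on $n-m$, the inclusion
\begin{equation}\label{eq:Kequiv}
\Big(\bigoplus_{k=m}^{n-1}\A q\otimes E_{kk}\Big)\oplus
(\A\otimes E_{nn})\subset D^F_{m,n}
\end{equation}
is an isomorphism on $K$-theory. Hence $K_1(D)=0$.

For $g\in Z_\G$ put $T_Fg=\sum_{e\in F}g(s(e))\chi_{r(e)}$. The
partial isometries $s_e\otimes E_{k,k+1}$ show that
\begin{equation}\label{eq:class}
[gq\otimes E_{kk}]=[g\otimes E_{kk}]-[T_Fg\otimes E_{k+1,k+1}]
\quad(m\le k<n)
\end{equation}
in $K_0(D^F_{m,n})$. With \eqref{eq:Kequiv}, this shows that $\tau$ is
onto. Taking $g=\delta_v$ and $F=s^{-1}(v)$ for regular $v$ gives
$\tau\circ(1-tT)=0$.

Now let $\tau(h)=0$. Choose $F,m,n$ so that the exponents of $h$ lie
in $[m,n]$ and its class already vanishes in $K_0(D^F_{m,n})$.
Division, starting from the lowest term, gives
\[
h=\sum_{k=m}^{n-1}t^k(1-tT_F)g_k+t^ng_n\qquad(g_k\in Z_\G).
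\]
By \eqref{eq:Kequiv} and \eqref{eq:class}, $g_n=0$ and $g_kq=0$ for
$k<n$. If $g_k(v)\ne0$, then $p_vq=0$. Since $p_v\neq0$, and
$p_vqs_e=s_e\ne0$ for $e\in s^{-1}(v)\setminus F$, this forces
$\emptyset\ne s^{-1}(v)\subset F$. So $g_k\in R$ and $T_Fg_k=Tg_k$,
and $h$ is in the image of $1-tT$. Finally, $1-tT$ is injective
because it preserves lowest terms.
\end{proof}

\begin{theorem}\label{thm:K}
Let $\partial=1-T\colon R\to Z_\G$. Then
$K_0(C^*(\G))\cong\coker\partial$ and $K_1(C^*(\G))\cong\ker\partial$.
\end{theorem}

\begin{proof}
Multiplication by $1-t$ is injective on the first two groups in
Lemma~\ref{lem:KD}, with cokernels $R$ and $Z_\G$. It induces
$1-\sigma_*$ on the third. The snake lemma gives an exact sequence
\[
0\to\ker(1-\sigma_*)\to R\xrightarrow{\ \partial\ }Z_\G
\to\coker(1-\sigma_*)\to0,
\]
and \eqref{eq:PV} completes the proof.
\end{proof}

\section{Gauge-invariant ideals}\label{sec:ideals}

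\begin{definition}
An \emph{ideal} of $\G^0$ is a nonempty subcollection $\cH$ closed
under finite unions and under passing to subsets that lie in $\G^0$.
Put
\[
s_{\G/\cH}^{-1}(v)=\{e\in s^{-1}(v):r(e)\notin\cH\}.
\]
We call $\cH$ \emph{hereditary} if $\{v\}\in\cH$ implies
$s_{\G/\cH}^{-1}(v)=\emptyset$, and \emph{saturated} if the converse
holds for regular $v$. Let $B_\cH$ be the set of nonregular vertices
$v$ for which $s_{\G/\cH}^{-1}(v)$ is finite and nonempty. A pair
$(\cH,V)$ is \emph{admissible} if $\cH$ is a hereditary saturated
ideal and $V\subset B_\cH$.
\end{definition}

Whenever $s_{\G/\cH}^{-1}(v)$ is finite, write
\[
p_v^\cH=p_v-\sum_{e\in s_{\G/\cH}^{-1}(v)}s_es_e^*.
\]
Let $I_{(\cH,V)}$ be the ideal of $C^*(\G)$ generated by the $p_A$
with $A\in\cH$ and the $p_v^\cH$ with $v\in V$. It is gauge-invariant,
since $\gamma$ fixes its generators. In the other direction, for an
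ideal $I$ of $C^*(\G)$ put
\[
\cH_I=\{A\in\G^0:p_A\in I\},\qquad
V_I=\{v\in B_{\cH_I}:p_v^{\cH_I}\in I\}.
\]
Then $\cH_I$ is an ideal, and $r(e)\in\cH_I$ if and only if
$s_e\in I$. So $s_e=p_{s(e)}s_e$ shows that $\cH_I$ is hereditary, and
\eqref{eq:CK} shows that it is saturated. Thus $(\cH_I,V_I)$ is
admissible, and $I_{(\cH_I,V_I)}\subset I$.

\begin{proposition}\label{prop:generate}
If $I$ is gauge-invariant, then $I=I_{(\cH_I,V_I)}$.
\end{proposition}

\begin{proof}
Write $\cH=\cH_I$ and $J=I_{(\cH_I,V_I)}$. Lemma~\ref{lem:A} gives
$I\cap\A\subset J$. Fix a finite $F\subset\G^1$ and let $q=q_F$.

We claim that $I\cap\A q\subset J$. By Lemma~\ref{lem:A}, applied to
the ideal $\{a\in\A:aq\in I\}$, it suffices to consider a projection
$p_Aq\in I$. It is the orthogonal sum
\[
p_Aq=p_{A\setminus s(F)}+\sum_{v\in A\cap s(F)}p_vq,
\]
so each summand is in $I$, and the first is in $J$. Consider a summand
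$p_vq$. For $e\in s^{-1}(v)\setminus F$ we have $s_e=p_vqs_e\in I$.
Hence $s_{\G/\cH}^{-1}(v)\subset F$. Since $s_e\in J$ whenever
$r(e)\in\cH$, it follows that $p_vq-p_v^\cH\in J$, and so
$p_v^\cH\in I$. If $s_{\G/\cH}^{-1}(v)$ is empty, then
$p_v^\cH=p_v\in I\cap\A$. If $v$ is regular, then $p_v^\cH$ is a sum
of terms $s_es_e^*$ with $r(e)\in\cH$. Otherwise $v\in V_I$. In each
case $p_v^\cH\in J$, which proves the claim.

Let $C_{F,n}$ be the closed span of the $F$-monomials of degree zero
and depth at most $n$. Then $I\cap C_{F,0}=I\cap\A\subset J$. If
$n\ge1$ and $x\in I\cap C_{F,n}$, then Lemma~\ref{lem:split} gives, by
linearity and continuity,
\[
x=qxq+\sum_{e,f\in F}s_e(s_e^*xs_f)s_f^*,
\]
with $qxq\in I\cap\A q$ and $s_e^*xs_f\in I\cap C_{F,n-1}$. By
induction, $I\cap C_{F,n}\subset J$ for all $n$.

By \eqref{eq:product} the $C_{F,n}$ are $C^*$-algebras. They are
directed with dense union in the fixed-point algebra $\Phi(C^*(\G))$,
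so \eqref{eq:limit} shows that $I\cap\Phi(C^*(\G))\subset J$. For
$x\in I$, gauge invariance now gives $\Phi(x^*x)\in J$, and $x\in J$
by \eqref{eq:faithful}.
\end{proof}

\begin{proposition}\label{prop:realize}
If $(\cH,V)$ is admissible and $I=I_{(\cH,V)}$, then
$(\cH_I,V_I)=(\cH,V)$.
\end{proposition}

\begin{proof}
Let $U=\bigcup_{A\in\cH}\overline A\subset\Omega_\G$. By compactness,
a set $A\in\G^0$ belongs to $\cH$ if and only if
$\overline A\subset U$. Let $W$ consist of the boundary paths whose
edges all have sources outside $U$ and whose endpoint $y$, if there is
one, lies outside $U\cup V$. If $\xi\in W$ and $e\xi$ is a boundary
path, then $s(\xi)\in\overline{r(e)}\setminus U$. So $r(e)\notin\cH$,
and $s(e)\notin U$ because $\cH$ is hereditary. Thus $W$ is invariant,
and its members use only edges with $r(e)\notin\cH$.

Every $y\in\Omega_\G\setminus U$ is the source of a member of $W$.
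Indeed, if $y\notin G^0_\rg\cup V$, stop at $y$. Otherwise saturation,
or the inclusion $V\subset B_\cH$, provides
$e\in s_{\G/\cH}^{-1}(y)$. Move to a point of
$\overline{r(e)}\setminus U$ and repeat. Whether or not this process
stops, it produces a member of $W$. Consequently
\[
\rho_W(p_A)=0\iff\overline A\subset U\iff A\in\cH.
\]
For $v\in B_\cH$, the operator $\rho_W(p_v^\cH)$ projects onto the
span of the members of $W$ with source $v$ and no edges. As
$v\notin U$ by heredity, this projection is zero exactly when
$v\in V$. So $I\subset\ker\rho_W$, and $I$ contains no $p_A$ with
$A\notin\cH$ and no $p_v^\cH$ with $v\in B_\cH\setminus V$.
\end{proof}

The two propositions together give the classification.

\begin{theorem}\label{thm:ideals}
The maps $I\mapsto(\cH_I,V_I)$ and $(\cH,V)\mapsto I_{(\cH,V)}$ are
mutually inverse bijections between the gauge-invariant ideals of
$C^*(\G)$ and the admissible pairs of $\G$. \qed
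\end{theorem}

\section{Condition (K)}\label{sec:condK}

\begin{definition}
A \emph{first-return path} at $v$ is a path $e_1\cdots e_n$, $n\ge1$,
with $s(e_1)=v\in r(e_n)$ and $s(e_i)\ne v$ for $i>1$.
\emph{Condition~(K)} requires that no vertex have exactly one
first-return path.
\end{definition}

\begin{lemma}\label{lem:isometry}
Assume Condition~(K), and let $v\in G^0$ and $N\ge1$. There is
$u_v\in p_vC^*(\G)p_v$ such that $u_v^*u_v=p_v$ and
$u_v^*s_\kappa u_v=0$ for all words $\kappa$ with
$1\le|\kappa|\le N$.
\end{lemma}

\begin{proof}
For a first-return path $\alpha$ at $v$, the element
$t_\alpha=s_\alpha p_v$ is an isometry in $p_vC^*(\G)p_v$. These
isometries have orthogonal ranges. Indeed, for $\alpha\neq\beta$ we
have $s_\alpha^*s_\beta=0$ unless one path extends the other, and then
the next edge $f$ of the longer one satisfies $p_vs_f=0$.

By \eqref{eq:T}, $p_vs_\kappa p_v=0$ unless $\kappa$ is a
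concatenation $\kappa_1\cdots\kappa_m$ of first-return paths at $v$,
with $1\le m\le N$. In that case
$p_vs_\kappa p_v=t_{\kappa_1}\cdots t_{\kappa_m}$. If $v$ has no
first-return path, take $u_v=p_v$. Otherwise choose two, say
$\alpha\ne\beta$, and take $u_v=t_\alpha^Nt_\beta$. The factor in
position $N+1$ is $t_\beta$ in $u_v$, but $t_\alpha$ in
$t_{\kappa_1}\cdots t_{\kappa_m}u_v$. So these two isometries have
orthogonal ranges.
\end{proof}

\begin{theorem}\label{thm:condK}
Condition~(K) holds if and only if all ideals of $C^*(\G)$ are
gauge-invariant.
\end{theorem}

\begin{proof}
Assume Condition~(K). Fix a finite $F\subset\G^1$ and $N\geq1$, take
the $u_v$ of Lemma~\ref{lem:isometry}, and define
\begin{align*}
\Psi_0(x)&=(1-p_{s(F)})\,x\,(1-p_{s(F)})+\sum_{v\in s(F)}u_v^*xu_v,\\
\Psi_n(x)&=qxq+\sum_{e,f\in F}s_e\,\Psi_{n-1}(s_e^*xs_f)\,s_f^*.
\end{align*}
By induction each $\Psi_n$ is completely positive with
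$\Psi_n(1)\le1$, hence contractive, and maps every ideal into itself.

Since $au_v=a(v)u_v$, the map $\Psi_0$ fixes $\A$. It also kills
$s_\kappa a$ and its adjoint whenever $\kappa$ is a word in $F$ with
$1\le|\kappa|\le N$. By Lemma~\ref{lem:split} and induction,
$\Psi_n=\Phi$ on the $F$-monomials with depth at most $n$ and degree
in $[-N,N]$.

Let $I$ be an ideal and $x\in I$. For any finite sum $y$ of monomials
we can choose $F,N,n$ with $\Psi_n(y)=\Phi(y)$. Then $\Psi_n(x)\in I$
and $\|\Phi(x)-\Psi_n(x)\|\le2\|x-y\|$. Hence $\Phi(I)\subset I$, and
$I$ is gauge-invariant by \eqref{eq:faithful}.

Conversely, suppose that $\alpha$ is the only first-return path at
$v$. The set $W$ of infinite paths with $s(e_i)=v$ for infinitely many
$i$ is invariant, and its only member with source $v$ is
$\alpha\alpha\cdots$. So $\rho_W(s_\alpha p_v)=\rho_W(p_v)\ne0$. The
kernel of $\rho_W$ thus contains $p_v-s_\alpha p_v$, but not its image
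under $\gamma_z$ when $z^{|\alpha|}\ne1$.
\end{proof}

\end{document}
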